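# Logarithmic relaxation of out-of-time-ordered correlators in interacting spin-½ chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Out-of-time-ordered correlators (OTOCs) of operators that overlap with a conserved charge are expected to relax algebraically, much like two-time correlators. We prove that they can be slower than any power law. At the $U(1)$ point of the spin-½ XYZ chain, in the limit of strong anisotropy, the infinite-temperature OTOC of two $z$ spins is $\ln\ln t/\sqrt{24\pi\ln t}+O(1/\sqrt{\ln t})$, while the two-time correlator decays as $t^{-1/2}$. At finite anisotropy this law holds, in integrable and nonintegrable chains, up to a time that grows as a power of the anisotropy. With a different prefactor, it also holds for an operator that overlaps with no charge having the period of the lattice. For arbitrary couplings, we prove that an overlap makes the OTOC, averaged over two-spin probes, strictly slower than $1/t$. All results are for infinite chains and assume neither eigenstate thermalization nor a generic spectrum.

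## I. Introduction

Out-of-time-ordered correlators (OTOCs) measure how a local operator becomes complex under unitary dynamics, and their late-time behavior is sensitive to conservation laws. In random circuits with a conserved charge, diffusion produces a $t^{-1/2}$ tail [1,2]. In chaotic chains of $L$ sites, an overlap with the Hamiltonian leaves an infinite-time value of order $1/L$ [3]. Replacing $L$ by the size of the light cone then suggests that the OTOC of the infinite chain decays no faster than $1/t$ [4,5]. This last step is heuristic.

Less is known about interacting integrable systems. Analytical results exist for free fermions [6], for cellular automata [7], and for the operator front [8,9]. Balachandran, Santos, Rigol, and Poletti [10] extended the light-cone argument to integrable and nonintegrable XYZ chains. Supported by numerics on 14 sites, they concluded that an overlap gives algebraic relaxation that follows the two-time correlator, and that the absence of an overlap gives fast relaxation. More recently, Milekhin and Wallberg [11] derived Mazur bounds for subsystem-averaged OTOCs, which concern infinite-time averages in finite chains. We are not aware of a previous derivation of the late-time law of an OTOC for an interacting integrable Hamiltonian on the infinite chain.

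Here we derive such a law for the Hamiltonian and the $z$-spin operators of Ref. [10], at strong Ising anisotropy. The result, Eq. (9), is an inverse power of $\ln t$ up to a factor $\ln\ln t$. The OTOC therefore does not follow the two-time correlator, and it can be slow without an overlap. For arbitrary couplings we prove Eq. (2), which for averaged two-spin probes replaces the heuristic $1/t$ bound by a rigorous and strictly stronger one.

Section II contains the general bound. The Hamiltonian and its strong-anisotropy limit are described in Sec. III, and the logarithmic law is proved in Sec. IV. We summarize in Sec. V. Two appendices supply auxiliary estimates.

## II. Dynamics of OTOCs and conserved charges

Let $\langle\cdots\rangle$ be the normalized trace on the infinite chain. We study

$$F^{AB}(t)=\langle A(t)BA(t)B\rangle,\qquad A(t)=e^{iHt}Ae^{-iHt}.\tag{1}$$

In this section, $H$ is any nearest-neighbor spin-½ Hamiltonian invariant under translation by two sites. The operator $A$ is local, Hermitian, and traceless, with $\langle A^2\rangle=1$. We assume $\langle AQ\rangle\ne0$ for a conserved charge $Q=\sum_lq_{2l}$, a sum of translates of a traceless local density.

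Fix $\delta>0$. At each time choose any set of $N\ge\delta t$ sites, which may lie deep inside the light cone. Let $\bar F(t)$ be the average of $F^{AB}(t)$ over $B=\sigma^z_x\sigma^z_{x'}$, with $x\neq x'$ in that set. We show that

$$\lim_{t\to\infty}t\,\bar F(t)=+\infty .\tag{2}$$

### A. OTOC dynamics and the weight of short operators

Expand $A(t)=\sum_\Sigma a_\Sigma\Sigma$ in Pauli strings, with $\sum_\Sigma a_\Sigma^2=1$. Let $\epsilon_x=+1$ if $\Sigma$ commutes with $\sigma^z_x$ and $\epsilon_x=-1$ otherwise. Let $\mu_\Sigma$ be the mean of $\epsilon_x$ over the $N$ sites. Since $F^{AB}=\sum_\Sigma a_\Sigma^2\epsilon_x\epsilon_{x'}$, for $2R\le N$ we have

$$\bar F=\sum_\Sigma a_\Sigma^2\,\frac{N\mu_\Sigma^2-1}{N-1}\ \ge\ p_R(t)\Big(1-\frac{2R}{N}\Big)^2-\frac1{N-1}.\tag{3}$$

Here $p_R(t)$ is the weight of the strings of length at most $R$, a quantity whose role was emphasized in Refs. [1,2]. It remains to make $\liminf_t t\,p_R(t)$ arbitrarily large by choosing $R$.

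### B. Slow dynamics of the weight of short operators

Label each string by the two-site cell that contains its left end, and Fourier transform in this label. The generator $[H,\cdot\,]$ becomes a family $\mathcal L(k)$ acting on the strings that start in one cell. These operators are essentially self-adjoint, because local operators are analytic vectors.

A commutator with $H$ moves the left end by at most one site, and only the two adjacent bonds can move it. The $k$-dependent part of $\mathcal L(k)$ is therefore bounded, and $\mathcal L(k)=\mathcal L(0)+kV+O(k^2)$ in norm, with $V$ bounded.

The operator $A$ becomes a continuous family of vectors $a(k)$. Let $\Pi$ project onto $\ker\mathcal L(0)$. The charge defines a vector in this kernel, so $\psi=\Pi a(0)\ne0$. For fixed $u$, we claim that

$$e^{it\mathcal L(u/t)}\psi\ \longrightarrow\ \phi_u=e^{iu\Pi V\Pi}\psi\qquad(t\to\infty).\tag{4}$$

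This is the averaging limit familiar from Zeno dynamics [12] and hydrodynamic projections [13]. To prove it, put $U(s)=e^{-ist\mathcal L(u/t)}$. Then

$$\partial_s[U(s)\phi_{su}]=-iu\,U(s)(1-\Pi)V\phi_{su}+O(1/t).$$

For $\zeta$ in the domain of $\mathcal L(0)$, we have $U(s)\mathcal L(0)\zeta=(i/t)\partial_sU(s)\zeta+O(1/t)$. Its integral over any subinterval of $[0,1]$ tends to zero. The continuous function $(1-\Pi)V\phi_{su}$ is a uniform limit of step functions with values of the form $\mathcal L(0)\zeta$, and Eq. (4) follows.

Let $\Pi_R$ project onto strings of length at most $R$. The set $\{\phi_u:|u|\le u_0\}$ is compact, so we can choose $R$ such that $\|(1-\Pi_R)\phi_u\|\,\|a(0)\|\le\|\psi\|^2/2$ on it. By Eq. (4), the scalar product of $\phi_u$ with $e^{it\mathcal L(u/t)}a(u/t)$ tends to $\|\psi\|^2$. Hence

$$\liminf_{t\to\infty}\|\Pi_Re^{it\mathcal L(u/t)}a(u/t)\|\ge\|\psi\|/2 .$$

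Since $p_R(t)=\int\frac{dk}{2\pi}\|\Pi_Re^{it\mathcal L(k)}a(k)\|^2$, Fatou's lemma gives $\liminf_t t\,p_R\ge u_0\|\psi\|^2/4\pi$. As $u_0$ is arbitrary, Eq. (3) proves Eq. (2).

## III. Hamiltonian and symmetries

The model of Ref. [10] is

$$H=\sum_l\Big[J^x\sigma^x_l\sigma^x_{l+1}+J^y\sigma^y_l\sigma^y_{l+1}+\big(J^z+(-1)^l\Lambda\big)\sigma^z_l\sigma^z_{l+1}\Big].\tag{5}$$

It is integrable at $\Lambda=0$, and the staggering breaks integrability. We use three levels of conservation laws.

(i) Energy conservation gives Eq. (2) for $A=\sigma^a_l\sigma^a_{l+1}$ whenever that term is present in $H$. For $J^x=J^y$, the $U(1)$ symmetry gives it for $A=\sigma^z_l$. From now on, $J^x=J^y=1$.

(ii) When $\Omega=\min_\pm|J^z\pm\Lambda|\to\infty$, the number of domain walls is conserved as well. The operators $\sigma^z_l$ then evolve with the folded XXZ Hamiltonian,

$$H_F=\sum_l\frac{1+\sigma^z_{l-1}\sigma^z_{l+2}}2\,\big(\sigma^x_l\sigma^x_{l+1}+\sigma^y_l\sigma^y_{l+1}\big),\tag{6}$$

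which is interacting and integrable [14,15]. Appendix B shows that the evolutions of $\sigma^z_l$ under $H$ and $H_F$ differ in norm by at most $C(1+t)^3/\Omega$.

(iii) $H_F$ conserves an entire pattern. We recall the known mapping [15,16] in the form that we need.

Take an open chain with frozen end spins and, by spin-flip symmetry, $\sigma_0^z=1$. Write 1 for a bond with antiparallel spins and 0 otherwise. Then $H_F$ acts by $110\leftrightarrow011$ with amplitude 2. Reading from the left, cut the bonds into the words $11$, $0$, and $10$. We call these a hole, a short particle, and a long particle.

The allowed moves are exactly the exchanges of a hole with an adjacent particle. The sequence of short and long particles is thus frozen. The occupations $\nu_y$ of the word positions evolve as free fermions, with a nearest-neighbor hopping matrix $h$ of amplitude 2.

At infinite temperature the words are independent, with probabilities $\frac14,\frac12,\frac14$ and mean length $\frac32$. Equivalently, the fermions have density $\rho=\frac34$, and each particle is independently short with probability $\frac23$.

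Let $N_y=\sum_{z\le y}\nu_z$, and let $d_n$ count the short particles among the first $n$. If $N_y=n$, the first $y$ words contain $2y-d_n$ bonds, of which $n$ are zeros. For a spin site $x$, put

$$Y_n=\lfloor(x+d_n)/2\rfloor,\qquad \eta_n=Y_{n+1}-Y_n\in\{0,1\}.$$

Exactly $y$ words are completed within the first $x$ bonds if and only if $Y_n=y$ and $\eta_n\nu_{y+1}=0$, where $n=N_y$. Zeros occur only at the ends of words, so

$$(-1)^x\sigma^z_x=\sum_n(-1)^n\,\Pi(n,Y_n,\eta_n),\qquad \Pi(n,y,\eta)=\delta_{N_y,n}\,(1-\eta\nu_{y+1}).\tag{7}$$

## IV. Analytical results

Fix four sites such that $\xi=(x_1-x_3)/2$ and $\xi'=(x_2-x_4)/2$ are integers, and let

$$\mathcal F(t)=\langle\sigma^z_{x_1}(t)\,\sigma^z_{x_2}\,\sigma^z_{x_3}(t)\,\sigma^z_{x_4}\rangle.\tag{8}$$

Our main result is that, for $H_F$ and $t\to\infty$,

$$\boxed{\ \mathcal F(t)=\chi_\xi\chi_{\xi'}\,\frac{\ln\ln t}{\sqrt{24\pi\ln t}}+O\Big(\frac1{\sqrt{\ln t}}\Big),\qquad\chi_\xi=\frac{5+4^{-|\xi|}}6 .\ }\tag{9}$$

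The OTOC of any two fixed $z$ spins is the case $\xi=\xi'=0$, with $\chi_0=1$. In contrast,

$$\langle\sigma^z_x(t)\sigma^z_x\rangle=\frac{5+o(1)}{12\sqrt{3t}}.\tag{10}$$

Diffusive two-time correlations in this limit are known [17,18], and we derive Eq. (10) only for comparison.

Two consequences are immediate. First, by point (ii) of Sec. III, Eqs. (9) and (10) hold for the Hamiltonian (5) in the window $1\ll t\le\Omega^{1/4}$, uniformly in $J^z$ and $\Lambda$. Second, $A=\sigma^z_0-\sigma^z_2$ has no overlap with any power of $H$, or with any charge invariant under two-site translations. Yet $F^{AA}$ obeys Eq. (9), with $\chi_\xi\chi_{\xi'}$ replaced by $4(\chi_0-\chi_1)^2=1/16$.

In the proof, $\ell=\ln t$, and $c,C$ are positive constants that depend only on the $x_i$. A quantity is *negligible* if it decays faster than every power of $t$. On the one-particle space, $\|\cdot\|$, $\|\cdot\|_2$, and $\|\cdot\|_1$ are the operator, Hilbert–Schmidt, and trace norms.

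### A. Relaxation dynamics and fermionic determinants

Consider the ensemble of chains made of $M$ independent words. Keep only the terms with $0\le Y_n<M$ in Eq. (7), so that its right-hand side vanishes outside the chain. Sum the correlator (8) over all common translations of the four sites. By the law of large numbers and the Lieb–Robinson bound [19], the sum is $\frac32M\mathcal F(t)+o(M)$.

We now evaluate the same sum with Eq. (7). Write the four particle labels as

$$n_1=n_4+m,\qquad n_3=n_1-j,\qquad n_2=n_4+j'.$$

The pattern and the translation $x$ enter only through the walk $D_k=x+d_{n_4+k}$. Its steps are independent, equal to 1 with probability $\frac23$ and to 0 otherwise. Summing over $x$ amounts to summing over $D_0$, that is, over $M$ fermion positions and two parities. Dividing by $\frac32M$ and letting $M\to\infty$ gives

$$\mathcal F(t)=\frac43\,\mathbb E\sum_{m,j,j'}(-1)^{j+j'}G,\qquad G=\sum_{n_4}\langle\Pi_1\Pi_2\Pi_3\Pi_4\rangle_\rho.\tag{11}$$

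Here $\mathbb E$ averages over the walk, with $D_0$ uniform on $\{0,1\}$, and $\langle\cdots\rangle_\rho$ is the fermionic product state. The projectors are $\Pi_i=\Pi(n_i,y_i,\eta_i)$, evolved to time $t$ for odd $i$. The position is $y_i=\lfloor(D_{n_i-n_4}+x_i)/2\rfloor$, and $\eta_i$ is its increment at the next step. In particular,

$$|y_i-y_k|\le\tfrac12|n_i-n_k|+C.\tag{12}$$

The exchange of the limit with the sum is justified in Sec. IV B.

Let $P_i$ be the one-particle projector onto the sites $z\le y_i$, and $p_i$ the projector onto site $y_i+1$. Both are evolved with $h$ for odd $i$. Put $R_i=1-\eta_ip_i$. The second quantization of a one-particle operator $W$ has expectation value

$$\mathcal D(W)=\det(1-\rho+\rho W).$$

Writing the Kronecker deltas as Fourier integrals, as is done for two-time correlators of impenetrable particles [20], we obtain

$$G=\int_{[-\pi,\pi]^3}\frac{d\theta\,d\kappa\,d\kappa'}{(2\pi)^3}\,e^{-i(\theta m+\kappa j+\kappa'j')}\,\mathcal D(SW),\tag{13}$$

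where

$$S=e^{-i\theta P_4}e^{i\theta P_1},\qquad W=U_1R_1\,U_2R_2\,U_3^\dagger R_3\,U_4^\dagger R_4,$$

with $U_{1,3}=e^{i\kappa P_{1,3}}$ and $U_{2,4}=e^{i\kappa'P_{2,4}}$.

The commutator of $h$ with a half-line projector has rank two and trace norm 4. Integrating it in time shows that $\|P_i-P_k\|_1\le4t+|y_i-y_k|$ for every $M$. It also shows that $P_i-P_k$ converges in trace norm as the boundaries recede. The determinants therefore converge to Fredholm determinants on $\mathbb Z$.

For contractions $W,W'$ that differ from 1 by trace-class operators, we have

$$|\mathcal D(W)-\mathcal D(W')|\le\|W-W'\|_1,\tag{14a}$$

$$|\mathcal D(WW')-\mathcal D(W)\mathcal D(W')|\le\|(W-1)(W'-1)\|_1,\tag{14b}$$

$$|\mathcal D(W)|\le\exp\big[-\tfrac12\rho(1-\rho)\|W-1\|_2^2\big].\tag{14c}$$

The first two hold because the adjugate of a contraction has norm at most 1, so that the determinant is 1-Lipschitz in trace norm on contractions. For Eq. (14b), note that

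$$1-\rho+\rho WW'=(1-\rho+\rho W)(1-\rho+\rho W')+\rho(1-\rho)(W-1)(W'-1).$$

Equation (14c) follows from the operator inequality $|1-\rho+\rho W|^2\le1-\rho(1-\rho)|W-1|^2$. Finally, for unitary $W$ with $\|W-1\|$ small, expanding the logarithm gives

$$\ln\mathcal D(W)=i\rho\,{\rm Im}\,{\rm tr}(W-1)-\tfrac12\rho(1-\rho)\|W-1\|_2^2\,\big[1+O(\|W-1\|)\big].\tag{14d}$$

We also need one-particle estimates, which are proved in Appendix A. For $i$ odd and $k$ even,

$$\max(v,|y_i-y_k|)\le\|P_i-P_k\|_2^2\le v+|y_i-y_k|,\qquad v=\Big[\frac8\pi+o(1)\Big]t.\tag{15a}$$

If in addition $|y_i-y_k|\le t^{2/3}$, then

$$\|[P_i,P_k]\|_2^2=\frac{\ell}{\pi^2}+O(1),\qquad\|[P_i,P_k]\|_1\le C\ell,\tag{15b}$$

$$\|p_ip_k\|\le Ct^{-1/2},\qquad\|E[P_i,P_k]\|_2^2\le C\ln(2+r).\tag{15c}$$

In the last bound, $E$ projects onto $r$ consecutive sites next to either of the two cuts, and is evolved if that cut is.

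### B. Decoupling of the two times

*Restricting the sums.* The estimates of this step are made at finite $M$, before taking the limit. The state $\langle\cdots\rangle_\rho$ is tracial on number-conserving operators. For $i$ odd and $k$ even, the Cauchy–Schwarz inequality thus gives $|G|^2\le g_{ik}(n_i-n_k)$, where

$$g_{ik}(m)=\sum_n\langle\delta_{N_{y_i}(t),\,n+m}\,\delta_{N_{y_k},\,n}\rangle_\rho$$

is a probability distribution. For real $|s|\le1$, its generating function obeys

$$\mathcal D(e^{sP_i}e^{-sP_k})\le e^{\rho\,{\rm tr}(e^{sP_i}e^{-sP_k}-1)}\le e^{\rho s(y_i-y_k)+s^2(4t+|y_i-y_k|)}.$$

Chernoff's bound and Eq. (12) give $|G|\le C\exp[-c\bar n^2/(t+\bar n)]$, where $\bar n$ is the largest of the four differences $|n_i-n_k|$. This bound is summable uniformly in $M$, which justifies Eq. (11). It also makes the terms with $\bar n>\ell\sqrt t$ negligible.

For the other terms, put $r=y_1-y_3$ and $r'=y_2-y_4$. Cauchy–Schwarz also gives $|G|^2\le\sum_{n_4}\langle|\Pi_1\Pi_2\Pi_3|^2\rangle_\rho$. On the range of $\Pi_1$, the operator $N_{y_3}(t)$ differs from $n_3$ by at least $|j|-|r|\ge|j|/2-C$.

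Extend the sum to all $n_2$. Parseval's identity then replaces $\Pi_2$ by the second quantization of $U_2R_2$, averaged over $\kappa'$. Conjugating with $e^{\pm N_{y_3}(t)}$ gives

$$|G|^2\le Ce^{-|j|}\max_{\pm,\kappa'}\mathcal D(T^\dagger T),\qquad T=e^{\pm P_3}U_2R_2e^{\mp P_3}.$$

The conjugation rescales only the off-diagonal blocks of a contraction. Hence ${\rm tr}(T^\dagger T-1)\le C\|[P_3,U_2R_2]\|_2^2$, which in the limit is at most $C\ell$ by Eq. (15b). Thus $|G|^2\le t^Ce^{-|j|}$, and likewise for $j'$. Up to a negligible error, we may restrict Eq. (11) to

$$|m|\le\ell\sqrt t,\qquad|r|,|r'|\le\ell^2,\qquad|j|,|j'|\le6\ell^2.\tag{16}$$

*Factorizing the determinant.* Define

$$K=U_3U_4U_3^\dagger U_4^\dagger,\qquad \alpha=e^{i\kappa}-1,\qquad\beta=e^{i\kappa'}-1,$$

so that $K-1=\alpha\beta[P_3,P_4]U_3^\dagger U_4^\dagger$. In the range (16), $W-K$ has rank $O(\ell^2)$. By Eq. (15b), $\|W-1\|_1\le C\ell^2$, and so $\|W-1\|_2\le C\ell$. By Eq. (15a), $\|S-1\|_2\ge c|\theta|\sqrt t$.

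For $|\theta|>\ell^2/\sqrt t$, Eq. (14c) makes both $\mathcal D(SW)$ and $\mathcal D(S)$ negligible. For smaller $\theta$, Eq. (14b) gives $\mathcal D(SW)=\mathcal D(S)\mathcal D(W)+O(|\theta|\ell^2)$. Therefore

$$G=g_{14}(m)\int\frac{d\kappa\,d\kappa'}{(2\pi)^2}\,e^{-i(\kappa j+\kappa'j')}\,\mathcal D(W)+O(\ell^6/t).\tag{17}$$

Summed over the range (16), the error is $O(\ell^{11}/\sqrt t)$.

With $Y=y_1-y_4$, we have ${\rm Im\,tr}(S-1)=Y\sin\theta$. Equations (14d) and (15a) then give

$$g_{14}(m)=\frac{e^{-(m-\rho Y)^2/2s^2}}{\sqrt{2\pi s^2}}+O(\ell^8/t),\qquad s^2=\rho(1-\rho)v.$$

Since $\mathbb E|Y-m/3|\le C(1+\sqrt{|m|})$, it follows that

$$\sum_{|m|\le\ell\sqrt t}\mathbb E\,g_{14}(m)=\frac1{1-\rho/3}+O(t^{-1/5})=\frac43+O(t^{-1/5}).\tag{18}$$

*Factorizing the pattern.* Equation (17) depends on the walk through $Y$, $a=(r,\eta_1,\eta_3)$, and $a'=(r',\eta_2,\eta_4)$. The triple $a$ depends only on the parity of $D_m$ and on $O(\ell^2)$ steps near $m$. The triple $a'$ depends only on $D_0$ and on $O(\ell^2)$ steps near 0.

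Given $D_0$ and these steps, $\pm D_m$ is a binomial variable with $|m|-O(\ell^2)$ trials, shifted by $O(\ell^2)$. A unit shift changes such a binomial law by $O(|m|^{-1/2})$ in total variation. To the same accuracy, its parity is uniform and independent of the integer part of its half. The joint law of $Y,a,a'$ is therefore within $C\ell^2(1+|m|)^{-1/2}$ of the product of its marginals.

Since $g_{14}\le C/\sqrt t$, passing to the product law costs $O(\ell^7t^{-1/4})$ in total. Let $\pi_j(a)$ be the law of $a$, and define

$$w_a(\kappa)=\sum_{j\in\mathbb Z}(-1)^je^{-i\kappa j}\pi_j(a).$$

Define $w_{a'}$ in the same way. Restoring $|j|>6\ell^2$ in these sums has a negligible effect, because $r$ concentrates at $j/3$ while $|r|\le\ell^2$. We arrive at

$$\mathcal F(t)=\frac43\sum_{|m|\le\ell\sqrt t}\mathbb E\big[g_{14}(m)\,\Phi(Y)\big]+O(t^{-1/5}),\tag{19}$$

where

$$\Phi(Y)=\int\frac{d\kappa\,d\kappa'}{(2\pi)^2}\sum_{a,a':\,|r|,|r'|\le\ell^2}I_{aa'}(\kappa,\kappa'),\qquad I_{aa'}=w_a(\kappa)\,w_{a'}(\kappa')\,\mathcal D(W).$$

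### C. Relaxation dynamics of the OTOC

We evaluate $\Phi(Y)$ uniformly for $|Y|\le C\ell\sqrt t$. Let $\bar r=2+|r|+|r'|$.

*The pattern weights.* The labels with $\eta=1$ form a stationary renewal process of density $\frac13$. Each gap is a sum of two geometric waiting times and has generating function

$$f(z)=\Big(\frac{2z}{3-z}\Big)^2 .$$

The number of renewals between $n_3$ and $n_1$ is $|r-\xi|$. For either sign of $j$, the sum $\sum_jz^{|j|}\pi_j(a)$ is thus $f(z)^{\max(|r-\xi|-1,0)}$ times one of finitely many functions analytic in $|z|<3$. Hence

$$|w_a(\kappa)|\le Cq(\kappa)^{|r|},\qquad|\partial_\kappa w_a|\le C\bar r,\qquad q(\kappa)=|f(-e^{i\kappa})|=\frac2{5+3\cos\kappa}.\tag{20}$$

*An upper bound on the integrand.* Put $E=P_1-P_3$ and $E'=P_2-P_4$. Up to sign, these are projectors of ranks $|r|$ and $|r'|$. Dropping the four factors $R_i$ gives $\|W-1\|_2\ge\|X\|_2-4$, where

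$$X=U_1U_2-U_4U_3=\alpha\beta[P_3,P_4]+\alpha EU_2+\beta U_3E'.$$

The operator $E$ commutes with $U_3$, and $E'$ commutes with $U_2$. By Eq. (15c), $\|EE'\|_2^2\le C|rr'|/t$. Applying the triangle inequality to $EX$, $XE'$, and $X$ gives

$$\|X\|_2\ge|\alpha|\sqrt{|r|}-C\sqrt{\ln\bar r},\qquad\|X\|_2\ge|\beta|\sqrt{|r'|}-C\sqrt{\ln\bar r},$$

$$\|X\|_2\ge c|\alpha\beta|\sqrt\ell-|\alpha|\sqrt{|r|}-|\beta|\sqrt{|r'|}.$$

Adding these with weights $2,2,1$ and using Eq. (14c), we find

$$|\mathcal D(W)|\le\bar r^{\,C}\exp\big[-c(\kappa^2|r|+\kappa'^2|r'|+\kappa^2\kappa'^2\ell)\big].$$

The product $q(\kappa)e^{-c\kappa^2}$ stays uniformly below 1 on $[-\pi,\pi]$. Together with Eq. (20), this yields

$$|I_{aa'}(\kappa,\kappa')|\le Ce^{-c\bar r-c\kappa^2\kappa'^2\ell}.\tag{21}$$

*The integrand at small angles.* Move the $R_i$ to the right in $W$, and replace $U_1,U_2$ by $U_3,U_4$. This changes $W$ by at most $C\bar r(|\kappa|+|\kappa'|)$ in trace norm. By Eqs. (14a) and (14b),

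$$\mathcal D(W)=\mathcal D(K)\,\mathcal D(R_1R_2R_3R_4)+O\big(\bar r(|\kappa|+|\kappa'|)\big).$$

Cyclicity of the trace gives ${\rm tr}(K-1)=-\frac12|\alpha\beta|^2\|[P_3,P_4]\|_2^2$, which is real. Equations (14d) and (15b) then give

$$\mathcal D(K)=e^{-b\kappa^2\kappa'^2}+O(\kappa^2+\kappa'^2),\qquad b=\frac{\rho(1-\rho)\ell}{2\pi^2}=\frac{3\ell}{32\pi^2}.\tag{22}$$

Here we used $|e^{-u(1+\epsilon)}-e^{-u}|\le C|\epsilon|$ for $u\ge0$ and $|\epsilon|\le\frac12$. When the angles are not small, Eq. (22) is trivial.

The difference $I_{aa'}(\kappa,\kappa')-I_{aa'}(0,0)e^{-b\kappa^2\kappa'^2}$ is therefore bounded both by $C\bar r(|\kappa|+|\kappa'|)$ and by the right-hand side of Eq. (21). The geometric mean of these two bounds is at most

$$C\big(|\kappa|^{1/2}+|\kappa'|^{1/2}\big)\,e^{-c\bar r-c\kappa^2\kappa'^2\ell}.$$

Its sum over $a,a'$ and integral over the angles is $O(\ell^{-1/2})$, because $\int d\kappa\,e^{-c\kappa^2\kappa'^2\ell}\le C/(|\kappa'|\sqrt\ell)$. For the main term,

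$$\int\frac{d\kappa\,d\kappa'}{(2\pi)^2}\,e^{-b\kappa^2\kappa'^2}=\frac1{\pi^2}\int_0^{\pi^2}du\,e^{-bu^2}\ln\frac{\pi^2}u=\sqrt{\frac2{3\pi\ell}}\,\big[\ln\ell+O(1)\big].\tag{23}$$

*The prefactor.* By Eqs. (14a), (14b), and (15c),

$$\mathcal D(R_1R_2R_3R_4)=\mathcal D(R_1R_3)\,\mathcal D(R_2R_4)+O(t^{-1/2}).$$

The factors are equal-time averages, for example

$$\mathcal D(R_1R_3)=(1-\rho\eta_1)(1-\rho\eta_3)+\rho(1-\rho)\,\eta_1\eta_3\,\delta_{r,0}.$$

Since $|f|\le\frac14$ on $[-1,0]$, we may remove the cutoff on $r$. We may also compute $\sum_aw_a(0)\mathcal D(R_1R_3)$ as the limit $z\downarrow-1$ of $\sum_jz^{|j|}\,\mathbb E\,\mathcal D(R_1R_3)$.

The terms without the product $\eta_1\eta_3$ are proportional to $\sum_jz^{|j|}=(1+z)/(1-z)$ and vanish in the limit. For the others, the renewal property gives $\sum_jz^{|j|}\pi_j(r,1,1)=\frac13f(z)^{|r-\xi|}$. With $f(-1)=\frac14$,

$$\sum_aw_a(0)\,\mathcal D(R_1R_3)=\frac13\Big[\frac53\rho^2+\rho(1-\rho)4^{-|\xi|}\Big]=\frac5{16}+\frac{4^{-|\xi|}}{16}=\frac38\chi_\xi.\tag{24}$$

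Thus $\Phi(Y)=(3/8)^2\chi_\xi\chi_{\xi'}\sqrt{2/(3\pi\ell)}\,\ln\ell+O(\ell^{-1/2})$, uniformly in $Y$. The weights $g_{14}$ in Eq. (19) are nonnegative, and their sum is given by Eq. (18). The coefficient of $\chi_\xi\chi_{\xi'}\ln\ell/\sqrt\ell$ in $\mathcal F$ is therefore

$$\Big(\frac43\Big)^2\Big(\frac38\Big)^2\sqrt{\frac2{3\pi}}=\frac1{\sqrt{24\pi}},$$

which proves Eq. (9).

### D. Relaxation dynamics of the two-time correlator

With two operators at the same site, the derivation of Eq. (11) gives

$$\langle\sigma^z_x(t)\sigma^z_x\rangle=\frac43\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\sum_aw_a(\theta)\,\mathcal D\big(e^{i\theta P_1}R_1e^{-i\theta P_4}R_4\big),$$

where now $a=(Y,\eta_1,\eta_4)$. By Eqs. (14c), (15a), and (20), the summand is at most $Ce^{-c|Y|-c\theta^2t}$.

At fixed $a$ and $u=\theta\sqrt t$, Eqs. (14) and (15) show that the determinant tends to $(1-\rho\eta_1)(1-\rho\eta_4)e^{-3u^2/4\pi}$. The sum over $a$ gives the term $\frac5{16}$ of Eq. (24), and the Gaussian integral gives $1/\sqrt{3t}$. Dominated convergence proves Eq. (10).

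This calculation also explains why the two correlators differ. Each requires the same element of the frozen pattern to be seen twice. In the two-time correlator, the pattern is displaced by the transferred particle number, whose variance is proportional to $\|P_1-P_4\|_2^2\sim t$. In the OTOC, the backward evolution undoes this displacement. What remains is the disturbance that counting particles at one time causes in the count at the other. Its variance is proportional to $\|[P_3,P_4]\|_2^2\sim\ln t$.

## V. Summary

We obtained the late-time law of an OTOC in an interacting integrable Hamiltonian chain. At the $U(1)$ point of the XYZ chain and infinite anisotropy, the OTOC of two $z$ spins relaxes as $\ln\ln t/\sqrt{24\pi\ln t}$. Its ratio to the two-time correlator grows almost as $\sqrt t$, so in this regime the agreement between the two found for short chains in Ref. [10] does not hold at long times. An overlap with a translation-invariant charge is not needed for this law. For arbitrary couplings, an overlap is sufficient to make the OTOC, averaged over two-spin probes, strictly slower than $1/t$.

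At finite anisotropy, the logarithmic law is established only for $t\le\Omega^{1/4}$, where it is the same for integrable and nonintegrable chains. Whether it persists at all times for $\Lambda=0$ remains open, and we have not analyzed the supersymmetric point of Ref. [10]. Finally, the leading term of Eq. (9) exceeds the error term only by a factor $\ln\ln t$, so at accessible times we expect the relaxation to resemble a slowly drifting plateau.

## Appendix A: One-particle estimates

By translation and time-reversal invariance, it suffices to consider the following case. The operator $P$ is the evolved projector onto $z\le0$, $P'$ is the static projector onto $z\le y$, and $E$ is adjacent to the cut of $P'$. Put $\tau=4t$ and $J_z=J_z(\tau)$. The propagator has matrix elements $(-i)^{z-z'}J_{z-z'}$.

Counting pairs of sites gives $\|P-P'\|_2^2=\sum_z|z-y|J_z^2$. The weights $J_z^2$ are symmetric and normalized, which gives Eq. (15a) with $v=\sum_z|z|J_z^2$. Under these weights, $z/\tau$ has second moment $\frac12$ and converges in law to $\sin k$ with $k$ uniform. Hence $v/\tau\to2/\pi$.

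Up to the phase $i^{z-z'}$, $P$ is the discrete Bessel kernel [21],

$$\sum_{s\ge0}J_{z+s}J_{z'+s}=\frac\tau2\,\frac{J_{z-1}J_{z'}-J_zJ_{z'-1}}{z-z'}.\tag{A1}$$

Its logarithmic number variance is familiar from random partitions [22]. We derive the uniform version that we need. Stationary phase gives, uniformly for $|z|\le3t$,

$$J_z=\sqrt{\frac2\pi}\;\frac{\cos\varphi_z+O(1/t)}{(\tau^2-z^2)^{1/4}},\qquad\varphi_z=\sqrt{\tau^2-z^2}-z\arccos\frac z\tau-\frac\pi4 .$$

This proves the first bound in Eq. (15c). Since $\varphi_{z-1}=\varphi_z+\pi/2+O((1+|z|)/t)$, for $|z|,|z'|\le2t$ it also gives

$$|P_{zz'}|^2=\frac{\sin^2(\varphi_z-\varphi_{z'})+O\big((1+|z|+|z'|)/t\big)}{\pi^2(z-z')^2}.\tag{A2}$$

Now $\|[P,P']\|_2^2=2\sum_{z\le y<z'}|P_{zz'}|^2$. By Eq. (A1) and $\sum_zJ_z^2=1$, the pairs with $z'-z>t$ contribute $O(1)$. For the remaining pairs, the error in Eq. (A2) also sums to $O(1)$. Replacing $\sin^2$ by $\frac12$ gives $\pi^{-2}\sum_{d\le t}1/d=\ell/\pi^2+O(1)$.

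For the oscillating remainder we use the Kusmin–Landau inequality. It states that sums of $e^{i\vartheta(z)}$ over intervals are uniformly bounded if $\vartheta'$ is monotone and stays a fixed distance from $2\pi\mathbb Z$. It applies here because $2\,\partial_z\varphi_z$ is monotone and lies in $[-4\pi/3,-2\pi/3]$. Summation by parts bounds the sum over $z'$ by $C(y+1-z)^{-2}$, which is summable in $z$. This proves the first part of Eq. (15b). Restricting one index to the $r$ sites next to the cut, and bounding the numerator of Eq. (A2) by a constant, proves the second part of Eq. (15c).

For the trace norm, insert

$$\frac1{z'-z}=\int_0^\infty ds\,e^{-s}\,e^{-s(y-z)}\,e^{-s(z'-y-1)}$$

in the block $z\le y<z'$ of Eq. (A1). The block becomes an integral of rank-two operators. Each damped Bessel vector in it has squared norm at most $\min[1,\,C(1+1/s)/t+e^{-2st}]$. The integral of $\tau e^{-s}$ times this bound is $O(\ell)$, which completes Eq. (15b).

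## Appendix B: Finite vs infinite anisotropy

Pass to the interaction picture of the Ising terms, which commute with $\sigma^z_x$. Exchanging antiparallel spins at $l,l+1$ costs no Ising energy if $\sigma^z_{l-1}=\sigma^z_{l+2}$. Otherwise it costs $\pm\omega_l$, with $\omega_l=4[J^z-(-1)^l\Lambda]$. The generator is thus $H_F+\dot\Xi(s)$, where

$$\Xi(s)=\sum_l\frac{e^{i\omega_ls}}{i\omega_l}\,O_l+{\rm H.c.},$$

and each $O_l$ acts on four sites and has norm at most 2.

Let $\gamma_s$ be the Heisenberg evolution with this generator, and let $A_s$ be $\sigma^z_x$ evolved with $H_F$ for a time $t-s$. The two evolutions of $\sigma^z_x$ differ by $i\int_0^tds\,\gamma_s([\dot\Xi,A_s])$. The integrand can be written as

$$\gamma_s([\dot\Xi,A_s])=\partial_s\big\{\gamma_s([\Xi,A_s])\big\}-i\gamma_s\big([H_F+\dot\Xi,[\Xi,A_s]]-[\Xi,[H_F,A_s]]\big).$$

By the Lieb–Robinson bound [19], $A_s$ is supported on $O(1+t)$ sites up to exponentially decaying tails. Each commutator therefore costs a factor $C(1+t)$, and $\Xi$ supplies a factor $1/\Omega$. Integrating over $s$ gives the bound $C(1+t)^3/\Omega$, which is $O(1/t)$ for $1\le t\le\Omega^{1/4}$.
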